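# Deterministic Black-Box Identity Testing of Bounded-Read Algebraic Branching Programs without a Variable Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study algebraic branching programs (ABPs) that read each variable a bounded number of times, in an order that is arbitrary and unknown to the tester. Edges may be labeled by arbitrary univariate polynomials, and the output need not be multilinear. All results hold over every field, with queries to an extension when the field is small. Let $n$ be the number of variables and $d$ the degree of the output.

Our first result concerns ABPs of width $w$ in which every variable occurs in at most $k$ layers. We give a deterministic black-box identity test running in time $(nd)^{(2kw\log n)^{O(k)}}$. This is quasi-polynomial for constant $k$, polylogarithmic $w$ and polynomial $d$.

Our second result has no restriction on the width. ABPs in which every variable labels at most $k$ edges can be tested in time $(nd)^{n^{o(1)}}$ whenever $k=o(\log\log n)$. For constant $k$ the same bound holds if every variable occurs in $k$ layers, on $n^{o(1)}$ edges in each.

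Both results come from one descent argument. A polynomial computed by such a program satisfies linear differential equations whose coefficients are built from a much shorter program. We also obtain lower bounds for all nonzero multiples of the determinant, in every characteristic.

## 1 Introduction

In polynomial identity testing (PIT) one has to decide whether a succinctly described polynomial is zero. A random evaluation settles the question with high probability [1, 2]. Deterministic algorithms are closely tied to circuit lower bounds [3]. A deterministic algorithm is *black-box* if it only evaluates the polynomial.

Jansen, Qiao and Sarma [4] gave a quasi-polynomial black-box test for ABPs in which each variable labels polylogarithmically many edges, provided that all paths follow one known variable order. Their aim was to move towards unrestricted ABPs. They noted that, although read-once ABPs can be tested [5], only brute force was available for a read-twice ABP. Ordered programs of polynomial size can now be tested in quasi-polynomial time, whether the order is known [6] or not [7]. So can sums of constantly many of them [8].

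Less is known once a path may return to a variable. Anderson, Forbes, Saptharishi, Shpilka and Volk [9] considered oblivious ABPs in which each variable occurs in $k$ layers. For constant $k$, their test takes time $(nwd)^{\tilde O(n^{1-1/2^{k-1}})}$, and it must be told the sequence in which the variables are read. Read $k$ formulas are a special case of read $k$ ABPs. For them, quasi-polynomial black-box tests are known in the multilinear case [10], for constant depth [11], and for $k\le 4$ [12].

We prove two theorems that need neither an order nor multilinearity. Time is counted in field operations and queries, $n\ge2$, and logarithms are binary. If the field has at most $nd$ elements, queries are made in an extension field.

**Theorem 1.** *Over any field, there is a deterministic black-box test for $n$-variate polynomials of degree at most $d$ that are computed by width $w$ ABPs in which every variable occurs in at most $k$ layers. It runs in time*
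$$(nd)^{(2kw\log n)^{O(k)}}.$$

Call an ABP a *$(k,r)$-ABP* if every variable occurs in at most $k$ layers and labels at most $r$ edges in each of them. The width is arbitrary. The read $r$ ordered programs of [4] can be made into $(1,r)$-ABPs [4, Lemma 2]. Every read $k$ ABP is a $(k,k)$-ABP.

**Theorem 2.** *Let $\lambda=\log n/\log(2kr)$, and suppose $\lambda\geq 289$. Over any field, there is a deterministic black-box test for $n$-variate polynomials of degree at most $d$ that are computed by $(k,r)$-ABPs. It runs in time*
$$(nd)^{n^{O(k/\log\lambda)}}.$$

For read $k$ ABPs with $k=o(\log\log n)$, the exponent is $n^{O(k/\log\log n)}=n^{o(1)}$.

These bounds should be compared with the superpolynomial lower bounds for general circuits announced in November 2026. As reported by Raz [13], those reach $n^{\Omega(\log n/(\log\log n)^2)}$. In characteristic zero, the reduction of [3] turns a lower bound of this strength into a test for all circuits of polynomial size and degree, with running time $\exp(2^{\tilde O(\sqrt{\log n})})$. That is slower than Theorem 1 for constant $k$ and polylogarithmic width, but faster than Theorem 2 where both apply. Theorem 2 is therefore of interest in two other settings. One is small characteristic, where the reduction recovers only a $p^e$-th power of the hard polynomial (see [14]). The other is very large degree, since our seed length does not depend on the degree of the labels.

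We fall short of a quasi-polynomial test for constant $k$ and polynomial width. Our proofs pay for the number of parameters in a small part of the program, and at polynomial width this number is too large.

### 1.1 Techniques

We use the generator $\mathcal G_t$ of Shpilka and Volkovich [15]. If the shifted polynomial $g(\mathcal G_t+x)$ has a monomial in at most $\tau$ variables, then $g(\mathcal G_{t+\tau})\not\equiv0$. As in [16, 17], the task is thus to show that a shift creates a monomial of small support. We follow Forbes [17] in studying the trailing monomial through derivatives.

Suppose that the trailing monomial has large support. Cut the program into short pieces. By averaging, many variables of the support occur only in the same $k$ pieces. A similar step appears in the lower bound of [9]. Choose a set $J$ of $m$ such variables. As functions of $x_J$, these pieces are described by few parameters, namely the path sums between occurrences of the variables in $J$. Counting such local parameters goes back to Kalorkoti [18].

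On the other hand, $g$ has a derivative for each of the $2^m$ subsets of $J$. We show that these derivatives satisfy a linear relation whose coefficients are polynomials in $x_J$ and the local parameters alone. The rest of the program drops out. The derivatives have distinct trailing monomials, so some nonzero coefficient must vanish at the shift. Hence, if the generator hits the coefficients, the support cannot have been large.

The coefficients come from a shorter program, which suggests induction on length. They are nonlinear in its outputs, so the induction has to cover polynomials in several outputs. In this respect it resembles the Jacobian recursion of [11], which runs over the depth of a formula. For small width, the number of relevant outputs does not grow, and we can halve the length $\log n$ times. For unbounded width it grows polynomially at each step, so we take fewer and larger steps.

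### 1.2 Organization

Section 2 fixes the models and the generator. Section 3 proves the descent lemma. Sections 4 and 5 apply it to programs of small and of arbitrary width. Section 6 gives the algorithm, and Section 7 gives the lower bounds.

## 2 Preliminaries

Let $\mathbb F$ be a field and $x=(x_1,\dots,x_n)$. For $J\subseteq[n]$, let $x_J$ denote the variables indexed by $J$. A polynomial is *free of $x_J$* if none of these variables occurs in it. The *support* of a monomial $x^\alpha$ is $\{i:\alpha_i>0\}$. We use the inequality
$$2^{b^4}\ge 3\,b^{6b}\qquad\text{for all integers } b\ge2. \tag{1}$$
For $b=2$ it is checked directly, and for $b\ge3$ it follows from $b^4\ge2+6b^2$.

### 2.1 Computational Models

**Definition 1.** *An ABP is a directed graph whose nodes are partitioned into levels $L_0,\dots,L_s$, with a source in $L_0$ and a sink in $L_s$. Edges go from one level to the next, and parallel edges are allowed. Each edge $e$ has a label $\mathrm{lab}(e)$, which is a constant or a univariate polynomial in some $x_i$. The weight of a path is the product of its labels.*

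*For nodes $v,v'$ of an ABP $A$, let $\widehat{A_{v,v'}}$ be the sum of the weights of all paths from $v$ to $v'$. The program computes this sum for the source and the sink. Its width is $\max_j|L_j|$.*

The empty path has weight 1. The edges between two consecutive levels form a *layer*. An edge whose label is a nonconstant polynomial in $x_i$ is an *$x_i$-edge*. The program has *read $k$* if it has at most $k$ $x_i$-edges for each $i$.

**Definition 2.** *A $k$-sequence of dimension $w$ is a sequence of $w\times w$ matrices, each assigned to one variable $x_i$ and having entries in $\mathbb F[x_i]$, such that at most $k$ matrices are assigned to any variable.*

**Lemma 1.** *Let $f$ be a nonconstant polynomial computed by a width $w$ ABP in which every variable occurs in at most $k$ layers. Then $f$ is an entry of the product of a $k$-sequence of dimension $2w$.*

*Proof.* Pad every level to $w$ nodes, so that $f$ is an entry of the product of the layer matrices. Write a layer matrix as $M=C+\sum_{i\in S}M_i(x_i)$, where $C$ is constant and $S$ indexes the variables of the layer. Then
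$$\begin{pmatrix}I&C\\0&I\end{pmatrix}\left[\prod_{i\in S}\begin{pmatrix}I&M_i(x_i)\\0&I\end{pmatrix}\right]\begin{pmatrix}0&0\\I&0\end{pmatrix}=\begin{pmatrix}M&0\\I&0\end{pmatrix}.$$
Multiply these expressions over all layers. The upper left block of the result is the product of the layer matrices. Finally, absorb the constant factors into adjacent factors. □

### 2.2 Hasse Derivatives and Trailing Monomials

For $\alpha\in\mathbb N^n$, the *Hasse derivative* $\partial^\alpha g$ is the coefficient of $\xi^\alpha$ in $g(x+\xi)$. Thus
$$\partial^\alpha x^\beta=\prod_i\binom{\beta_i}{\alpha_i}\,x^{\beta-\alpha},$$
which is zero unless $\beta\ge\alpha$ in every coordinate. Hasse derivatives commute with shifts. If $\alpha$ is supported on $J$ and $u$ is free of $x_J$, then $\partial^\alpha(ug)=u\,\partial^\alpha g$. For $I\subseteq[n]$, let $\alpha_I$ agree with $\alpha$ on $I$ and be zero elsewhere.

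The *trailing monomial* of a nonzero polynomial is its lexicographically least monomial. The trailing monomial of a product is the product of the trailing monomials.

### 2.3 Generators

Call an $n$-tuple of polynomials $\mathcal G$ *pointing* if, for every $i$, some substitution of elements of $\mathbb F[y]$ for its variables turns it into $y$ times the $i$th unit vector. Taking $y=0$, it can also be specialized to zero. The main example is from [15]:
$$\mathcal G(y,z)=(yL_1(z),\dots,yL_n(z)), \tag{2}$$
where $L_1,\dots,L_n$ are the Lagrange interpolation polynomials on $n$ distinct field elements.

From now on $\mathcal G$ is any pointing tuple. Let $\mathcal G_t$ be the sum of $t$ copies of $\mathcal G$ in disjoint sets of variables, with $\mathcal G_0=0$. We regard $\mathcal G_t$ as a point whose coordinates lie in the field of rational functions in these variables. It *hits* a class of polynomials if $g(\mathcal G_t)\not\equiv0$ for every nonzero $g$ in the class. If $\mathcal G_t$ hits a class, then so does $\mathcal G_{t+1}$.

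**Lemma 2** (cf. [15]). *If $g(\mathcal G_t+x)$ has a monomial in $x$ whose support has size at most $\tau$, then $g(\mathcal G_{t+\tau})\not\equiv0$.*

*Proof.* Set the variables outside the support to zero. The monomial survives. Since $\mathcal G$ is pointing, the resulting polynomial is a specialization of $g(\mathcal G_{t+\tau})$. □

In particular, $\mathcal G_\tau$ hits all polynomials that depend on at most $\tau$ variables.

## 3 Differential Equations with Local Coefficients

Fix $J\subseteq[n]$, and fix polynomials $\theta_1,\dots,\theta_P\in\mathbb F[x]$ that are free of $x_J$, where $P\ge1$. We call a polynomial *$E$-bounded* if it can be written as
$$\sum_{|\mu|\le E}a_\mu(x_J)\,\theta_1^{\mu_1}\cdots\theta_P^{\mu_P},\qquad a_\mu\in\mathbb F[x_J].$$
The degree in $x_J$ is unrestricted. The goal of this section is the following lemma.

**Lemma 3** (Descent). *Let $E\ge1$, and let $g=\sum_{j=1}^N u_jq_j$ be nonzero, where every $u_j\in\mathbb F[x]$ is free of $x_J$ and every $q_j$ is $E$-bounded. Suppose that $2^{|J|}\ge3N$, and that $\mathcal G_t$ hits the class of $EP$-bounded polynomials. Then $J$ is not contained in the support of the trailing monomial of $g(\mathcal G_t+x)$.*

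The $\theta_i$ may be algebraically dependent, so we must count actual polynomials rather than formal expressions. Let $\mathbb L=\mathbb F(x_J)$. Let $U_s\subseteq\mathbb F(x)$ be the $\mathbb L$-span of the products $\theta^\mu$ with $|\mu|\le s$, and put $H(s)=\dim_{\mathbb L}U_s\ge1$. We need a weak form of Macaulay's bound on the growth of Hilbert functions [19].

**Lemma 4.** *For all $s\ge0$, $H(s+1)\le\left(1+\frac P{s+1}\right)H(s)$. Consequently $H(EP+E)<3H(EP)$.*

*Proof.* Order the exponent vectors first by degree and then lexicographically. Call $\mu$ *standard* if $\theta^\mu$ is not in the $\mathbb L$-span of the $\theta^\nu$ with $\nu<\mu$. Then $H(s)$ is the number of standard $\mu$ with $|\mu|\le s$. Multiplying a relation by $\theta_i$ shows that raising a coordinate of a nonstandard vector gives a nonstandard vector.

Let $S_s\subseteq\mathbb N^{P+1}$ consist of the vectors $(s-|\mu|,\mu)$ with $\mu$ standard and $|\mu|\le s$. Lowering any positive coordinate of an element of $S_{s+1}$ by one gives an element of $S_s$. Hence
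$$(s+1)H(s+1)=\sum_{\sigma\in S_{s+1}}\sum_{i=0}^P\sigma_i\le\sum_{\sigma\in S_s}\sum_{i=0}^P(\sigma_i+1)=(s+P+1)H(s).$$
Applying this for $s=EP,\dots,EP+E-1$ gives $H(EP+E)\le(1+1/E)^EH(EP)<3H(EP)$. □

**Lemma 5.** *Let $g$ be as in Lemma 3, with $2^{|J|}\ge3N$. For every $\alpha\in\mathbb N^n$ there are $EP$-bounded polynomials $c_I$, for $I\subseteq J$, not all zero, such that*
$$\sum_{I\subseteq J}c_I\,\partial^{\alpha_I}g\equiv0. \tag{3}$$

*Proof.* Every $\partial^{\alpha_I}q_j$ is $E$-bounded, because the $\theta_i$ are free of $x_J$. We therefore have an $\mathbb L$-linear map
$$U_{EP}^{\,2^{|J|}}\longrightarrow U_{EP+E}^{\,N},\qquad (c_I)_{I\subseteq J}\longmapsto\Big(\sum_Ic_I\,\partial^{\alpha_I}q_j\Big)_{j\in[N]}.$$
By Lemma 4, the target has dimension less than $3N\cdot H(EP)\le2^{|J|}H(EP)$. So the kernel contains a nonzero vector. After we clear denominators, which lie in $\mathbb F[x_J]$, its entries $c_I$ are $EP$-bounded polynomials. Since the $u_j$ are free of $x_J$,
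$$\sum_Ic_I\,\partial^{\alpha_I}g=\sum_ju_j\sum_Ic_I\,\partial^{\alpha_I}q_j\equiv0.\qquad\square$$

*Proof of Lemma 3.* Put $a=\mathcal G_t$, and let $x^\alpha$ be the trailing monomial of $g(a+x)$. Suppose that its support contains $J$.

For $I\subseteq J$, the operator $\partial^{\alpha_I}$ sends $x^\beta$ to zero or to a multiple of $x^{\beta-\alpha_I}$. It preserves the order of the surviving monomials. It sends $x^\alpha$ to exactly $x^{\alpha-\alpha_I}$ in every characteristic, since each binomial coefficient involved is $\binom{\alpha_i}{\alpha_i}$ or $\binom{\alpha_i}{0}$. So $(\partial^{\alpha_I}g)(a+x)$ has trailing monomial $x^{\alpha-\alpha_I}$. These monomials are pairwise distinct, because $\alpha_j>0$ for all $j\in J$.

Take the relation (3) for this $\alpha$ and shift it by $a$. Every nonzero $c_I$ satisfies $c_I(a)\neq0$ by hypothesis, so $c_I(a+x)$ has trailing monomial $1$. The nonzero summands thus have distinct trailing monomials, and there is at least one such summand. The least of these monomials cannot cancel, which contradicts (3). □

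## 4 A Generator for ABPs of Small Width

We prove more than Theorem 1 requires: the output may be an arbitrary polynomial in the entries of the matrix product.

**Theorem 3.** *Let $h\ge1$ be an integer with $n\le2^h$. Put $b=2kw^2h$ and $t=b^{5k+6}$. Then $\mathcal G_t$ hits the class of polynomials $\Phi(M_1M_2\cdots M_\ell)$, where $M_1,\dots,M_\ell$ is a $k$-sequence of dimension $w$, and $\Phi$ is any polynomial over $\mathbb F$ of degree at most $2^h$ in the $w^2$ entries of a matrix.*

*Proof.* Set
$$m=b^4,\qquad Q=k(m+1),\qquad \Delta_i=2^h(kQ^2w^2)^i,\qquad \tau=2b^{5k+4}.$$
We have $Q+2k\le2km\le b^5$. Also $2kQ^2w^2\le8k^3w^2m^2\le b^{11}$, and so $\Delta_h\le b^{11h}$.

For $0\le i\le h$, we define a class $\mathcal D_i$. Take a $k$-sequence of dimension $w$ and length at most $k2^{h-i}$. Split it into at most $Q$ consecutive *segments*, and form the product of each segment. Take also a set $V\subseteq[n]$ with $|V|\le Q$. The class $\mathcal D_i$ consists, over all these choices, of the polynomials of degree at most $\Delta_i$ in the entries of the segment products, with coefficients in $\mathbb F[x_V]$.

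A $k$-sequence has length at most $kn\le k2^h$, so the polynomials of the theorem lie in $\mathcal D_0$. A member of $\mathcal D_h$ depends on at most $k+Q$ variables, so $\mathcal G_{k+Q}$ hits $\mathcal D_h$.

**Claim 1.** *Let $i<h$. If $\mathcal G_s$ hits $\mathcal D_{i+1}$, then $\mathcal G_{s+\tau}$ hits $\mathcal D_i$.*

The claim implies the theorem, because $k+Q+h\tau\le b^5+b^{5k+5}\le t$.

To prove the claim, let $g\in\mathcal D_i$ be nonzero, with its sequence, segments and set $V$. Let $S$ be the support of the trailing monomial of $g(\mathcal G_s+x)$. By Lemma 2 it suffices to show $|S|\le\tau$. Suppose otherwise.

*Choosing $J$.* Cut the sequence at the segment boundaries, and also after every $2^{h-i-1}$ matrices. This produces at most $Q+2k\le b^5$ *pieces*. Each lies within one segment and has length at most $2^{h-i-1}$.

Every variable indexed by $S\setminus V$ has between one and $k$ matrices assigned to it. Record a $k$-tuple of pieces, with repetition allowed, that contains these matrices. There are at most $b^{5k}$ tuples, and $|S\setminus V|\ge\tau-Q\ge m\,b^{5k}$. Hence some set $J\subseteq S\setminus V$ of size $m$ has a common tuple. Call the pieces in this tuple *marked*. All other pieces are free of $x_J$.

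*The local parameters.* Remove from the marked pieces the at most $km$ matrices assigned to variables in $x_J$. What remains consists of at most $km+k=Q$ runs of consecutive matrices, which we call *gaps*. Let $\theta_1,\dots,\theta_P$ be the entries of the gap products, padded with zeros so that $P=Qw^2$. They are free of $x_J$.

The product of a marked piece is a product of at most $Q$ gap products and of some matrices over $\mathbb F[x_J]$. Its entries are therefore $Q$-bounded.

*Expanding $g$.* A segment product is the product of the products of its pieces. So each of its entries is a polynomial of degree at most $k$ in the entries of the marked products, with coefficients free of $x_J$. Since $J\cap V=\emptyset$, the polynomial $g$ has an expression of the same kind, of degree at most $k\Delta_i$.

The marked products have at most $kw^2$ entries in total. Thus $g=\sum_{j=1}^Nu_jq_j$, where the $u_j$ are free of $x_J$, the $q_j$ are the monomials of degree at most $k\Delta_i$ in these entries, and
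$$N\le(k\Delta_i+1)^{kw^2}\le\Delta_h^{\,kw^2}\le b^{11hkw^2}\le b^{6b}.$$
By (1), $2^{|J|}\ge3N$. Each $q_j$ is $E$-bounded for $E=kQ\Delta_i$.

*The descent.* Written one after the other, the gaps form a $k$-sequence of length at most $k2^{h-i-1}$. Take the gaps as its segments, and take $J$ as the new set $V$. This is allowed because $|J|=m\le Q$. We have $EP=kQ^2w^2\Delta_i=\Delta_{i+1}$, so every $EP$-bounded polynomial lies in $\mathcal D_{i+1}$.

Lemma 3 now says that $J\not\subseteq S$, a contradiction. This proves Claim 1 and the theorem. □

## 5 A Generator for ABPs of Arbitrary Width

When the width is unbounded, a gap product has too many entries to serve as local parameters. We use only the path sums that start and end at edges of the chosen variables.

**Theorem 4.** *For every integer $h\ge1$, the generator $\mathcal G_t$ hits the class of polynomials computed by $(k,r)$-ABPs, where*
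$$t=2\,(2kr)^{17^h}\left(k\lceil n^{1/h}\rceil\right)^k.$$

*Proof.* A *block* of an ABP is a nonempty set consisting of all $x_j$-edges in one layer, for one $j$. Order the blocks by layer, breaking ties arbitrarily. Every path meets blocks in increasing order. In a $(k,r)$-ABP each variable has at most $k$ blocks, and each block has at most $r$ edges. Deleting edges preserves these properties.

Put $\rho=\lceil n^{1/h}\rceil$, and define
$$D_0=1,\qquad b_i=2krD_i,\qquad D_{i+1}=b_i^{16},\qquad \tau_i=2b_i^4(k\rho)^k.$$
Then $2b_i^{16}\le b_{i+1}\le b_i^{17}$, so $b_h\le(2kr)^{17^h}$.

For $0\le i\le h$, we define a class $\mathcal C_i$. Take a $(k,r)$-ABP $A$ with at most $k\rho^{h-i}$ blocks, at most $D_i$ of its path sums $\widehat{A_{v,v'}}$, and a set $V\subseteq[n]$ with $|V|\le D_i$. The class $\mathcal C_i$ consists, over all these choices, of the polynomials of degree at most $D_i$ in the chosen path sums, with coefficients in $\mathbb F[x_V]$.

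A $(k,r)$-ABP has at most $kn\le k\rho^h$ blocks, so its output lies in $\mathcal C_0$. A member of $\mathcal C_h$ depends on at most $k+D_h\le b_h$ variables, so $\mathcal G_{b_h}$ hits $\mathcal C_h$.

**Claim 2.** *Let $i<h$. If $\mathcal G_s$ hits $\mathcal C_{i+1}$, then $\mathcal G_{s+\tau_i}$ hits $\mathcal C_i$.*

We have $\sum_{i<h}2b_i^4\le4b_{h-1}^4\le b_h$. Therefore $b_h+\sum_{i<h}\tau_i\le2b_h(k\rho)^k\le t$, and the claim implies the theorem.

To prove the claim, write $D=D_i$, $b=b_i$ and $m=b^4$. Let $g\in\mathcal C_i$ be nonzero, with its program $A$ and set $V$. Let $S$ be the support of the trailing monomial of $g(\mathcal G_s+x)$. By Lemma 2 it suffices to show $|S|\le\tau_i$. Suppose otherwise.

*Choosing $J$.* Divide the ordered list of blocks into at most $k\rho$ intervals, each with at most $\rho^{h-i-1}$ blocks. For each variable indexed by $S\setminus V$, record a $k$-tuple of intervals that contains its blocks. We have $|S\setminus V|\ge\tau_i-D\ge m(k\rho)^k$. So some $J\subseteq S\setminus V$ of size $m$ has a common tuple. Call its intervals *marked*.

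A *$J$-edge* is an $x_j$-edge with $j\in J$. There are at most $p=krm\le b^5/2$ of them, and all lie in marked intervals.

*The local parameters.* Let $B$ be $A$ with the $J$-edges deleted. Obtain $A'$ from $B$ by also deleting all blocks outside the marked intervals. Write $\mathrm{begin}(e)$ and $\mathrm{end}(e)$ for the endpoints of an edge $e$. For $J$-edges $e,e'$ in the same interval, put
$$\theta_{e,e'}=\widehat{B_{\mathrm{end}(e),\,\mathrm{begin}(e')}}.$$
These polynomials are free of $x_J$. Pad their list with zeros to length $P=p^2$.

A path counted by $\theta_{e,e'}$ meets only blocks that lie between those of $e$ and $e'$, and these blocks belong to the same marked interval. Hence $\theta_{e,e'}$ is also a path sum of $A'$.

*Expanding $g$.* For $J$-edges $e,e'$ in the same interval, let $\sigma_{e,e'}$ be the total weight of the paths in $A$ whose first edge is $e$ and whose last edge is $e'$. In particular $\sigma_{e,e}=\mathrm{lab}(e)$. Splitting such paths at their $J$-edges gives
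$$\sigma_{e,e'}=\sum\mathrm{lab}(e_1)\,\theta_{e_1,e_2}\,\mathrm{lab}(e_2)\cdots\theta_{e_{l-1},e_l}\,\mathrm{lab}(e_l).$$
The sum is over sequences $e=e_1,\dots,e_l=e'$ of distinct $J$-edges of that interval. So $\sigma_{e,e'}$ is $p$-bounded.

Now consider any path from $v$ to $v'$ in $A$. Its $J$-edges fall into $l\le k$ consecutive groups, one for each interval in which it uses a $J$-edge. Classify the paths by the first edge $e_j$ and the last edge $e'_j$ of each group. This gives
$$\widehat{A_{v,v'}}=\widehat{B_{v,v'}}+\sum\widehat{B_{v,\mathrm{begin}(e_1)}}\;\sigma_{e_1,e_1'}\;\widehat{B_{\mathrm{end}(e_1'),\mathrm{begin}(e_2)}}\cdots\sigma_{e_l,e_l'}\;\widehat{B_{\mathrm{end}(e_l'),v'}}.$$
Here $1\le l\le k$, and the pairs $(e_j,e_j')$ lie in strictly increasing marked intervals. All path sums of $B$ are free of $x_J$, and $J\cap V=\emptyset$. It follows that $g$ is a polynomial of degree at most $kD$ in the $\sigma_{e,e'}$, with coefficients free of $x_J$.

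Thus $g=\sum_{j=1}^Nu_jq_j$, where the $u_j$ are free of $x_J$, the $q_j$ are the monomials of degree at most $kD$ in the $\sigma_{e,e'}$, and
$$N\le(p^2+1)^{kD}\le(b^{10})^{b/2}=b^{5b}.$$
By (1), $2^{|J|}\ge3N$. Each $q_j$ is $E$-bounded for $E=kDp\le b^6$.

*The descent.* The program $A'$ is a $(k,r)$-ABP with at most $k\rho^{h-i-1}$ blocks. The numbers $P$, $|J|$ and $EP$ are all at most $b^{16}=D_{i+1}$. So every $EP$-bounded polynomial lies in $\mathcal C_{i+1}$.

Lemma 3 gives $J\not\subseteq S$, a contradiction. This proves Claim 2 and the theorem. □

## 6 A Black-Box PIT Algorithm

---
**Algorithm 1.** PIT with $t$ copies of the generator.

**Input:** Integers $n,d,t\ge1$, and black-box access to $f\in\mathbb F[x_1,\dots,x_n]$ of degree at most $d$.

1. Choose a set $T$ of $nd+1$ field elements, passing to an extension field if necessary.
2. Construct the tuple $\mathcal G$ of (2), with interpolation points in $T$.
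3. Query $f(\mathcal G_t(a))$ for every $a\in T^{2t}$.
4. Return "zero" if all answers are zero, and "nonzero" otherwise.

---

The polynomial $f(\mathcal G_t)$ has $2t$ variables and degree at most $nd$ in each. If it is nonzero, it does not vanish on all of $T^{2t}$ [20, Lemma 2.1]. So the algorithm is correct on every class that $\mathcal G_t$ hits, and it runs in time $(nd+1)^{2t}\,\mathrm{poly}(n,d,t)$.

If $|\mathbb F|\le nd$, an extension with more than $nd$ and at most $(nd)^2$ elements can be built by exhaustive search in time $\mathrm{poly}(nd)$. Theorems 3 and 4 are then applied over that extension.

*Proof of Theorem 1.* Constant polynomials are handled correctly for every $t$. Otherwise, Lemma 1 shows that $f$ is an entry of the product of a $k$-sequence of dimension $2w$. By Theorem 3 we may run Algorithm 1 with
$$t=\left(8kw^2\lceil\log n\rceil\right)^{5k+6}. \tag{4}$$
This gives the stated time. □

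*Proof of Theorem 2.* Apply Theorem 4 with $h=\lfloor\frac12\log_{17}\lambda\rfloor\ge1$. Since $2kr=n^{1/\lambda}$, we have
$$(2kr)^{17^h}\le n^{1/\sqrt\lambda},\qquad \left(k\lceil n^{1/h}\rceil\right)^k\le(2k)^kn^{k/h}\le n^{k/\lambda+k/h},\qquad 2\le n^{1/\lambda}.$$
So we may run Algorithm 1 with
$$t=n^{O(k/\log\lambda)}. \tag{5}$$
This gives the stated time. □

## 7 Lower Bounds for Multiples of the Determinant

Lower bounds for all multiples of a polynomial were studied by Forbes, Shpilka, Tzameret and Wigderson [21]. Low-rank matrices were used as a generator by Andrews and Forbes [22]. Since Theorems 3 and 4 hold for every pointing tuple, they apply to that generator as well. The following bounds cover all powers of the determinant, including $p^e$-th powers in characteristic $p$.

**Theorem 5.** *Let $f$ be a nonzero multiple of the determinant of a $\nu\times\nu$ matrix of variables, over any field, with $\nu\ge2$. Edge labels may have any degree.*

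1. *Every ABP computing $f$ has read $\Omega(\log\log\nu)$.*
2. *If $f$ is computed by a width $w$ ABP in which every variable occurs in at most $k$ layers, then $8kw^2\lceil2\log\nu\rceil\ge\nu^{1/(5k+6)}$.*

*Proof.* Let $n=\nu^2$, and let $\mathcal G=(y_iz_j)_{i,j\in[\nu]}$ be the generic matrix of rank one. It is pointing. The matrix $\mathcal G_t$ has rank at most $t$, so $f(\mathcal G_t)\equiv0$ for $t<\nu$. Hence the values of $t$ in (4) and (5), which are valid for every pointing tuple, must be at least $\nu$.

For (4) this is the second statement. For the first, suppose that the read is $k\le\log\log\nu$ and that $\nu$ is large. The program is a $(k,k)$-ABP, and $\log\lambda=\Theta(\log\log\nu)$. Then (5) gives $\nu\le\nu^{O(k/\log\log\nu)}$, so $k=\Omega(\log\log\nu)$. □
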